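\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\grFrob}{\mathrm{grFrob}}
\newcommand{\lis}{\mathrm{lis}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\DDD}{\mathfrak{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\RRR}{\mathbf{R}}
\newcommand{\RRRR}{\mathcal{R}}
\newcommand{\Zpoints}{\mathcal{Z}}

\begin{document}

\title{Foata monomials and the orbit harmonics ring of derangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
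Let $\DDD_n$ be the locus of $n \times n$ permutation matrices with zero diagonal and let $\RRR(\DDD_n)$ be its orbit harmonics ring. Li, Liu, and Rhoades determined the defining ideal, the Hilbert series, and the graded $\symm_n$-character of $\RRR(\DDD_n)$ using averaging operators and mapping cones. We give a short proof of all three results. It rests on a triangular family of monomials read off from the cycle notation of permutations. The proof also yields an explicit basis of $\RRR(\DDD_n)$, and shows that the presentation and the Hilbert series are valid over every field.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

Write $\symm_n$ for the group of permutations of $[n] := \{1,\dots,n\}$ and $\DDD_n \subseteq \symm_n$ for the set of {\em derangements}, the permutations without fixed points. Li, Liu, and Rhoades \cite{LLR} recently described a graded ring attached to $\DDD_n$. In this paper we derive their description from one observation about cycle notation.

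Let $\F$ be a field and let $S := \F[x_{i,j} : 1 \leq i,j \leq n]$ be the coordinate ring of the matrix space $\F^{n \times n}$. We identify $w \in \symm_n$ with the matrix having $1$'s in the positions $(i,w(i))$ and $0$'s elsewhere. A finite locus $\Zpoints \subseteq \F^{n \times n}$ has a vanishing ideal $\II(\Zpoints) \subseteq S$. The top-degree components of the nonzero elements of $\II(\Zpoints)$ generate a homogeneous ideal $\gr\,\II(\Zpoints)$, and the {\em orbit harmonics ring} of $\Zpoints$ is
\[
\RRR(\Zpoints) := S/\gr\,\II(\Zpoints).
\]

The starting point, both for \cite{LLR} and for us, is the case $\Zpoints = \symm_n$. Let $\lis(w)$ be the maximum length of an increasing subsequence of the word $[w(1),\dots,w(n)]$, and in characteristic zero let $V^\lambda$ be the irreducible $\symm_n$-module indexed by $\lambda \vdash n$.

\begin{definition}
\label{def:I}
The ideal $I_n \subseteq S$ is generated by the row sums and the column sums of the matrix $(x_{i,j})$, together with all products of two variables, equal or not, which share a row or a column.
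\end{definition}

\begin{theorem}[Rhoades \cite{Rhoades}]
\label{thm:rhoades}
Over any field, $\gr\,\II(\symm_n) = I_n$ and
\[
\Hilb(\RRR(\symm_n);q) = \sum_{w \in \symm_n} q^{n-\lis(w)}.
\]
In characteristic zero, with $\symm_n \times \symm_n$ permuting rows and columns, $\RRR(\symm_n)_d$ is isomorphic to the direct sum of the modules $V^\lambda \otimes V^\lambda$ over all $\lambda \vdash n$ with $\lambda_1 = n-d$.
\end{theorem}

Two more notions are needed to state the results on derangements. A {\em rook placement} is a set $\RRRR \subseteq [n] \times [n]$ with at most one element in each row and column. Let $\symm_n(\RRRR)$ consist of the permutation matrices which are zero at every position of $\RRRR$; the full diagonal gives $\DDD_n$. The {\em Foata transformation} $\Psi: \symm_n \to \symm_n$ lists the cycles of a permutation, each beginning with its minimum and with these minima decreasing from left to right, and then drops the parentheses. For instance,
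\begin{equation}
\label{eq:example}
\Psi: (5,8,6)(3)(1,4,2,7) \mapsto [5,8,6,3,1,4,2,7].
\end{equation}

We prove the three main results of \cite{LLR}, which appear there as Theorems 4.2, 4.5, and 5.8 for fields of characteristic zero.
\begin{enumerate}
\item For $n \geq 2$ and every rook placement $\RRRR$ (Corollary~\ref{cor:rook}),
\[
\gr\,\II(\symm_n(\RRRR)) = I_n + (x_{i,j} : (i,j) \in \RRRR).
\]
\item The Hilbert series of $\RRR(\DDD_n)$ is (Theorem~\ref{thm:basis})
\[
\Hilb(\RRR(\DDD_n);q) = \sum_{w \in \DDD_n} q^{n-\lis(\Psi(w))}.
\]
\item In characteristic zero and for $n \geq 1$, the action $w \cdot x_{i,j} = x_{w(i),w(j)}$ of $\symm_n$ on $\RRR(\DDD_n)$ has graded Frobenius image (Theorem~\ref{thm:module})
\begin{equation}
\label{eq:frobenius}
\grFrob(\RRR(\DDD_n);q) = (-1)^n q^{n-1} e_n + \sum_{k=0}^{n-1} (-q)^k e_k \sum_{\lambda \vdash n-k} q^{n-k-\lambda_1} (s_\lambda * s_\lambda).
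\end{equation}
\end{enumerate}
Our proofs of (1) and (2) work over any field. They also produce a basis of $\RRR(\DDD_n)$; no explicit basis was known in \cite{LLR}. Apart from textbook facts, the only result we quote is Theorem~\ref{thm:rhoades}.

In \cite{LLR}, statements (1) and (2) come from a deletion-contraction short exact sequence, whose injectivity requires a case analysis of an averaging operator. Statement (3) comes from a resolution built by iterated mapping cones. We argue directly instead. Given $w$, pick a longest increasing subsequence of $\Psi(w)$ and multiply the variables $x_{i,w(i)}$ over the letters $i$ {\em outside} it. These monomials form a basis of $\RRR(\symm_n)$, whichever subsequences are picked. When $w$ fixes $t$, the subsequence can be picked to miss $t$, and then the monomial is a multiple of $x_{t,t}$. Setting the diagonal variables to zero thus leaves exactly one monomial per derangement. This gives (1) and (2) at once. The short exact sequence and (3) follow by counting dimensions.

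The underlying technique has a history. A permutation which increases on a set of positions is lexicographically first among its rearrangements on that set. Straightening arguments of this kind give bases for ideals and quotients of the group algebra of $\symm_n$; see Baik--Rains \cite{BR}, Donkin \cite{Donkin}, and Grinberg \cite{Grinberg}. Our Lemma~\ref{lem:triangular} is a version of this principle for cycle notation. The statistic $\lis(\Psi(w))$ and its insensitivity to fixed points are taken from \cite{LLR}; in particular, the exchange of letters in our Lemma~\ref{lem:fixed} is the one in \cite[Lem.~4.4]{LLR}.

{\bf Section~\ref{sec:Background}} collects the standard facts we use. {\bf Section~\ref{sec:Foata}} constructs the basis of $\RRR(\symm_n)$. We prove (1) and (2) in {\bf Section~\ref{sec:Hilbert}} and (3) in {\bf Section~\ref{sec:Module}}. {\bf Section~\ref{sec:Conclusion}} contains closing remarks.

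\section{Background}
\label{sec:Background}

\subsection{Combinatorics}
Let $w \in \symm_n$ and $\Psi(w) = [a_1,\dots,a_n]$. The cycles of $w$ begin exactly at the left-to-right minima of this word, so $\Psi$ is a bijection. The cycle containing $a_p$ begins with $\mu := \min(a_1,\dots,a_p)$, and therefore
\begin{equation}
\label{eq:rule}
w(a_p) = \begin{cases}
a_{p+1} & \text{if $p<n$ and $a_{p+1} > \mu$,} \\
\mu & \text{otherwise.}
\end{cases}
\end{equation}
Note that $\mu$ is the least element of $[n]$ missing from $a_{p+1},\dots,a_n$. Hence {\em the value $w(a_p)$ is determined by the suffix $a_{p+1},\dots,a_n$ alone.}

\subsection{\texorpdfstring{$\symm_n$}{Sn}-representation theory}
This subsection is needed only in Section~\ref{sec:Module}, where $\F$ has characteristic zero; see \cite[Ch.~I]{Macdonald} for details. We write $s_\lambda$, $h_k$, and $e_k$ for the Schur, complete homogeneous, and elementary symmetric functions. The graded Frobenius image $\grFrob(V;q)$ of a graded $\symm_n$-module $V$ records each copy of $V^\lambda$ in degree $d$ as $q^d s_\lambda$. The trivial $\symm_k$-module has image $h_k$. Induction from $\symm_k \times \symm_{n-k}$ to $\symm_n$ corresponds to the ordinary product of symmetric functions, and the tensor product of $\symm_n$-modules corresponds to the Kronecker product $*$. We have
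\begin{equation}
\label{eq:he}
\Big( \sum_{k \geq 0} h_k z^k \Big) \Big( \sum_{k \geq 0} e_k (-z)^k \Big) = 1.
\end{equation}

\subsection{Orbit harmonics}
For a finite locus $\Zpoints$, let $F_d$ be the space of functions $\Zpoints \to \F$ given by polynomials of degree at most $d$, with $F_{-1} = 0$. A homogeneous polynomial of degree $d$ lies in $\gr\,\II(\Zpoints)$ if and only if its restriction to $\Zpoints$ lies in $F_{d-1}$. So restriction gives an isomorphism
\begin{equation}
\label{eq:graded-piece}
\RRR(\Zpoints)_d \cong F_d/F_{d-1}.
\end{equation}
Every function on a finite locus is given by a polynomial, so $\dim \RRR(\Zpoints) = |\Zpoints|$.

\section{Foata monomials and triangularity}
\label{sec:Foata}

\begin{definition}
\label{def:monomial}
Let $w \in \symm_n$. A set $A \subseteq [n]$ is {\em $w$-increasing} if its elements appear in increasing order in the word $\Psi(w)$. If $A$ is a $w$-increasing set of the maximum size $\lis(\Psi(w))$, we call
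\[
\prod_{i \in [n] \setminus A} x_{i,w(i)}
\]
a {\em Foata monomial} of $w$.
\end{definition}

A permutation may have several Foata monomials, all of degree $n - \lis(\Psi(w))$. In \eqref{eq:example}, the sets $A = \{3,4,7\}$ and $A = \{1,4,7\}$ give
\[
x_{5,8}\, x_{8,6}\, x_{6,5}\, x_{1,4}\, x_{2,7} \qquad \text{and} \qquad x_{5,8}\, x_{8,6}\, x_{6,5}\, x_{3,3}\, x_{2,7}.
\]
As a function on $\symm_n$, the monomial in Definition~\ref{def:monomial} is $1$ on the permutations agreeing with $w$ outside $A$, and $0$ on all others.

Order $\symm_n$ totally by declaring $v \prec w$ when $\Psi(v)$ has the smaller letter at the {\em rightmost} position where $\Psi(v)$ and $\Psi(w)$ differ. The next lemma is the key step of the paper.

\begin{lemma}
\label{lem:triangular}
Let $A$ be $w$-increasing. If $v \neq w$ and $v(i) = w(i)$ for all $i \notin A$, then $v \prec w$.
\end{lemma}

\begin{proof}
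At the rightmost position where the two words differ, let $a$ be the letter of $\Psi(w)$ and let $b$ be the letter of $\Psi(v)$. The suffixes following this position coincide, so \eqref{eq:rule} gives $w(a) = v(b)$. Since $a \neq b$, it follows that $v(a) \neq w(a)$ and $v(b) \neq w(b)$. Thus $a$ and $b$ both belong to $A$. The letter $b$ is not in the common suffix, so it stands to the left of $a$ in $\Psi(w)$. As $A$ is $w$-increasing, $b < a$.
\end{proof}

\begin{proposition}
\label{prop:basis}
For each $w \in \symm_n$, let $m_w$ be any Foata monomial of $w$. Then $\{ m_w : w \in \symm_n \}$ descends to a basis of $\RRR(\symm_n) = S/I_n$.
\end{proposition}

\begin{proof}
We have $m_w(w) = 1$, and Lemma~\ref{lem:triangular} shows that $m_w(v) = 0$ for $v \succ w$. So the $m_w$ are linearly independent as functions on $\symm_n$. By \eqref{eq:graded-piece}, the Hilbert series in Theorem~\ref{thm:rhoades}, and the bijectivity of $\Psi$,
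\[
\dim F_d = |\{ w \in \symm_n : n - \lis(w) \leq d \}| = |\{ w \in \symm_n : \deg m_w \leq d \}|.
\]
Hence for every $d$ the $m_w$ of degree at most $d$ form a basis of $F_d$. Those of degree exactly $d$ then give a basis of $F_d/F_{d-1} \cong \RRR(\symm_n)_d$.
\end{proof}

\section{Hilbert series and presentation}
\label{sec:Hilbert}

\subsection{Forbidden fixed points}
We now use the freedom of choice in Proposition~\ref{prop:basis}.

\begin{lemma}
\label{lem:fixed}
If $n \geq 2$ and $w(t) = t$, then $x_{t,t}$ divides some Foata monomial of $w$.
\end{lemma}

\begin{proof}
We need a $w$-increasing set of maximum size which omits $t$. Let $A$ be one which contains $t$. If $A = \{t\}$, any other singleton will do. Otherwise, since $t$ is a left-to-right minimum of $\Psi(w)$, the remaining elements of $A$ lie to the right of $t$ and exceed $t$. In particular, $t$ is immediately followed by some letter $s$. This letter begins the next cycle, so $s < t$. Replace $t$ by $s$ in $A$.
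\end{proof}

For $T \subseteq [n]$, let $\DDD_{n,T} \subseteq \symm_n$ be the set of permutations with no fixed point in $T$. Thus $\DDD_{n,[n]} = \DDD_n$.

\begin{theorem}
\label{thm:basis}
Let $\F$ be any field, let $n \geq 2$, and let $T \subseteq [n]$. Then
\[
\gr\,\II(\DDD_{n,T}) = I_n + (x_{t,t} : t \in T).
\]
If $m_w$ is any Foata monomial of $w$ for each $w \in \DDD_{n,T}$, then $\{ m_w : w \in \DDD_{n,T} \}$ descends to a basis of $\RRR(\DDD_{n,T})$. In particular,
\begin{equation}
\label{eq:hilbert}
\Hilb(\RRR(\DDD_{n,T});q) = \sum_{w \in \DDD_{n,T}} q^{n-\lis(\Psi(w))}.
\end{equation}
\end{theorem}

\begin{proof}
Put $Q := S/(I_n + (x_{t,t} : t \in T))$. The locus $\DDD_{n,T}$ is contained in $\symm_n$, and $x_{t,t}$ vanishes on it for $t \in T$. So there is a canonical surjection $Q \twoheadrightarrow \RRR(\DDD_{n,T})$.

Each $w \in \symm_n \setminus \DDD_{n,T}$ fixes some $t \in T$, so by Lemma~\ref{lem:fixed} it has a Foata monomial $m_w$ which is zero in $Q$. With these choices, Proposition~\ref{prop:basis} shows that $Q$ is spanned by $\{ m_w : w \in \DDD_{n,T} \}$. Since $\dim \RRR(\DDD_{n,T}) = |\DDD_{n,T}|$, the surjection is an isomorphism and this spanning set is a basis.
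\end{proof}

The Hilbert series formula for $\DDD_n$ also holds for $n \leq 1$: the locus $\DDD_0$ is a point, while $\DDD_1$ is empty and $\gr\,\II(\DDD_1) = S$. For $n = 4$, one of the bases of $\RRR(\DDD_4)$ supplied by Theorem~\ref{thm:basis} is
\[
1; \qquad x_{1,4}, \ x_{2,1}, \ x_{2,4}, \ x_{3,1}, \ x_{4,2}; \qquad x_{1,2}x_{2,1}, \ x_{1,3}x_{3,1}, \ x_{3,2}x_{2,1}.
\]

\subsection{Rook placements}
Let $\RRRR$ be a rook placement and let $r = (i_0,j_0) \in \RRRR$. The {\em deletion} $\RRRR \setminus r$ is obtained by removing $r$. The {\em contraction} $\RRRR/r$ is the same set of rooks on the board without row $i_0$ and column $j_0$. We regard $\RRR(\symm_{n-1}(\RRRR/r))$ as a quotient of the subring $S' \subseteq S$ generated by the variables of this smaller board.

\begin{corollary}
\label{cor:rook}
Let $\F$ be any field, let $n \geq 2$, and let $\RRRR \subseteq [n] \times [n]$ be a rook placement. Then
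\[
\gr\,\II(\symm_n(\RRRR)) = I_n + (x_{i,j} : (i,j) \in \RRRR),
\]
and the Hilbert series of $\RRR(\symm_n(\RRRR))$ is \eqref{eq:hilbert} for any $T$ with $|T| = |\RRRR|$. For $r = (i_0,j_0) \in \RRRR$, multiplication by $x_{i_0,j_0}$ and the canonical projection give an exact sequence of $S'$-modules
\[
0 \to \RRR(\symm_{n-1}(\RRRR/r)) \xrightarrow{\ \varphi\ } \RRR(\symm_n(\RRRR \setminus r)) \xrightarrow{\ \pi\ } \RRR(\symm_n(\RRRR)) \to 0.
\]
\end{corollary}

\begin{proof}
A suitable permutation of the rows and of the columns carries $\RRRR$ to $\{(t,t) : t \in T\}$. This linear change of coordinates preserves $\symm_n$ and $I_n$, so the first two claims follow from Theorem~\ref{thm:basis}.

Write $y = x_{i_0,j_0}$. If $f \in S'$ vanishes on $\symm_{n-1}(\RRRR/r)$, then $yf$ vanishes on $\symm_n(\RRRR \setminus r)$. Taking top-degree components shows that $\varphi$ is well defined. By the presentation, $\ker \pi$ is the ideal generated by $y$. This ideal is the image of $\varphi$, because $y$ annihilates every variable in its own row or column. Finally, $\varphi$ is injective because
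\[
\dim \ker \pi = |\symm_n(\RRRR \setminus r)| - |\symm_n(\RRRR)| = |\symm_{n-1}(\RRRR/r)|. \qedhere
\]
\end{proof}

\section{Module structure}
\label{sec:Module}

In this section $\F$ has characteristic zero and $\symm_n$ acts by $w \cdot x_{i,j} = x_{w(i),w(j)}$. For $n \geq 1$ put
\[
P_n := \grFrob(\RRR(\symm_n);q) \qquad \text{and} \qquad D_n := \grFrob(\RRR(\DDD_n);q).
\]
Theorem~\ref{thm:rhoades} gives
\begin{equation}
\label{eq:P}
P_n = \sum_{\lambda \vdash n} q^{n-\lambda_1} (s_\lambda * s_\lambda).
\end{equation}
Sorting permutations by their sets of fixed points gives
\begin{equation}
\label{eq:count}
n! = 1 + \sum_{k=0}^{n-2} \binom{n}{k} |\DDD_{n-k}|.
\end{equation}
We lift \eqref{eq:count} to graded characters and then invert it.

\begin{lemma}
\label{lem:filtration}
For $n \geq 1$ we have $P_n = q^{n-1} h_n + \sum_{k=0}^{n-2} q^k h_k D_{n-k}$.
\end{lemma}

\begin{proof}
Write $R = S/I_n$, and $x_K := \prod_{i \in K} x_{i,i}$ for $K \subseteq [n]$. Let $J_k \subseteq R$ be the ideal generated by the $x_K$ with $|K| = k$. We obtain a chain of graded $\symm_n$-modules
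\[
R = J_0 \supseteq J_1 \supseteq \cdots \supseteq J_{n-1}.
\]
Let $S^{(K)}$ be the polynomial ring in the variables $x_{i,j}$ with $i,j \notin K$, and let $I^{(K)} \subseteq S^{(K)}$ be the ideal of Definition~\ref{def:I} for this submatrix. In $R$, the element $x_K$ annihilates every variable outside the submatrix. A row or column sum of the submatrix differs from the full sum only by such variables. Therefore (compare \cite[Lem.~5.1]{LLR})
\begin{equation}
\label{eq:xK}
x_K R = x_K S^{(K)} \qquad \text{and} \qquad x_K I^{(K)} = 0 \qquad \text{in $R$.}
\end{equation}

Suppose $k \leq n-2$, and consider
\[
M_k := \bigoplus_{|K| = k} S^{(K)} \big/ \big( I^{(K)} + (x_{i,i} : i \notin K) \big).
\]
By Theorem~\ref{thm:basis}, each summand is a copy of $\RRR(\DDD_{n-k})$. The group $\symm_n$ acts on $M_k$ by relabeling variables, with $w$ sending the summand for $K$ to the summand for $w(K)$. Permutations supported on $K$ act trivially on the summand for $K$. So $M_k$ is an induced module with $\grFrob(M_k;q) = h_k D_{n-k}$. For $i \notin K$ we have $x_K x_{i,i} \in J_{k+1}$. Together with \eqref{eq:xK}, this shows that
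\begin{equation}
\label{eq:surjection}
M_k \longrightarrow J_k/J_{k+1}, \qquad (f_K)_K \longmapsto \sum_K x_K f_K
\end{equation}
is a well-defined surjection. It is $\symm_n$-equivariant and raises degree by $k$.

Now suppose $|K| = n-1$. Then $S^{(K)}/I^{(K)} = \F$, so \eqref{eq:xK} shows that $J_{n-1}$ is spanned by these $x_K$. On $\symm_n$, each of them is the indicator function of the identity. By \eqref{eq:graded-piece} they are all equal in $R$. Hence $J_{n-1}$ is spanned by one $\symm_n$-invariant element of degree $n-1$.

Adding up dimensions,
\[
n! = \dim R \leq 1 + \sum_{k=0}^{n-2} \dim M_k = 1 + \sum_{k=0}^{n-2} \binom{n}{k} |\DDD_{n-k}|.
\]
By \eqref{eq:count} equality holds. So $J_{n-1} \neq 0$ and every map \eqref{eq:surjection} is an isomorphism. The lemma follows on summing the graded Frobenius images of the layers.
\end{proof}

\begin{theorem}
\label{thm:module}
For $n \geq 1$, the graded Frobenius image of $\RRR(\DDD_n)$ is given by \eqref{eq:frobenius}.
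\end{theorem}

\begin{proof}
Set $P_0 := D_0 := q^{-1}$ as a formal convention. Since $D_1 = 0$, Lemma~\ref{lem:filtration} becomes $P_n = \sum_{k=0}^n q^k h_k D_{n-k}$, now valid for all $n \geq 0$. Inverting by means of \eqref{eq:he} gives
\[
D_n = \sum_{k=0}^n (-q)^k e_k P_{n-k}.
\]
The term $k = n$ is $(-1)^n q^{n-1} e_n$. Substitute \eqref{eq:P} in the other terms.
\end{proof}

\section{Conclusion}
\label{sec:Conclusion}

The proof explains why $\Psi$ enters the Hilbert series. Increasing subsequences in one-line notation also give a triangular basis of $\RRR(\symm_n)$, but Lemma~\ref{lem:fixed} fails for them: every longest increasing subsequence of $[1,3,2]$ uses the fixed point $1$. Passing to $\Psi(w)$ keeps the triangularity and makes each fixed point dispensable.

Li, Liu, and Rhoades conjecture a different basis of $\RRR(\DDD_n)$, built from patience sorting \cite[Conj.~6.1]{LLR}. They also ask for generators of the orbit harmonics ideal when an arbitrary set of positions is forbidden \cite[Prob.~4.3]{LLR}. We have not addressed either question here.

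\end{document}
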